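\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\defn}[1]{\textbf{\textit{\boldmath #1}}}

\title{Solving Large Rubik's Cubes without Computer Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Mrzyglocki, Rokicki, Perroni-Scharf, and Demaine that the $n\times n\times n$ Rubik's Cube can be solved in $(30.5+o(1))\,n^2/\lg n$ moves, in $O(N)$ time and $O(\sqrt N\lg N)$ extra space, where $N=\Theta(n^2)$. Their proof rests on a schedule of $61$ stages that was found and verified by computer. Ours has five stages, can be checked by hand, and gives the smaller constant $25.77$. One further page lowers the constant to $\frac14\lg(24!/(4!)^6)\approx12.88$, which matches the known lower bound.
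\end{abstract}

\section{Introduction}

How many moves does the hardest scramble of a Rubik's Cube require? For the ordinary cube, this quantity, known as God's number, is $20$ in the half-turn metric~\cite{RKDD}. For the $n\times n\times n$ cube, Demaine, Demaine, Eisenstat, Lubiw, and Winslow~\cite{DDELW} proved that it is $\Theta(n^2/\lg n)$. Their counting argument gives the lower bound $(C-o(1))\,n^2/\lg n$, where
\[
  Q=\frac{24!}{(4!)^6},\qquad C=\frac14\lg Q\approx12.88 .
\]
Mrzyglocki, Rokicki, Perroni-Scharf, and Demaine~\cite{MRPD} recently obtained an upper bound with leading constant $30.5<2.37\,C$, by a computer-assisted proof. Is the computer needed? And is $C$ the true constant?

\subsection{Our Results}

Our first result contains the main theorem of~\cite{MRPD}, in the same move metric and with the same time and space bounds. Let $N=6n^2$ be the number of stickers.

\begin{theorem}\label{thm:simple}
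Every reachable configuration of the $n\times n\times n$ Rubik's Cube can be solved in at most $(2C+o(1))\,n^2/\lg n$ moves, where $2C<25.77$. A deterministic algorithm outputs such a solution in $O(N)$ time, using $O(\sqrt N\lg N)$ space in addition to the stored cube.
\end{theorem}

Almost all stickers lie in a square grid of orbits of size $24$. Like earlier algorithms, ours works on narrow strips of this grid, where only column moves contribute to the leading term. Setup moves in the rows are therefore essentially free. We show that, with suitable setups, two half turns of a column perform \emph{any} four disjoint swaps in an orbit, chosen separately for each row. Four swaps fill a face, so five stages suffice. A stage with $q$ cases contributes $\frac12\lg q$ to the leading constant, and
\begin{equation}\label{eq:product}
  \binom{24}{4}\binom{20}{4}\binom{16}{4}\binom{12}{4}\binom{8}{4}=Q .
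\end{equation}

Sections~\ref{sec:defs} and~\ref{sec:alg} contain the whole proof of Theorem~\ref{thm:simple}. Section~\ref{sec:opt} is a supplement that uses the same tools to answer the second question.

\begin{theorem}\label{thm:opt}
Theorem~\ref{thm:simple} remains true with $C$ in place of $2C$. Hence God's number of the $n\times n\times n$ Rubik's Cube is $(C+o(1))\,n^2/\lg n$.
\end{theorem}

Both results are asymptotic. Our lower-order terms and lookup tables are very large, so these algorithms do not replace the practical solver of~\cite{MRPD} or its bounds for specific~$n$.

\subsection{Prior Work}

We take from~\cite{DDELW} the plan of cutting the grid into strips of logarithmic width and handling equal columns of a strip together. For Boolean matrices this idea goes back to Lupanov~\cite{Lupanov}, with strips of width $\lg n-2\lg\lg n$; see~\cite[Lemma~1.2]{Jukna}. Setup moves, commutator 3-cycles, and solving the centers face by face are cubing folklore.

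The closest work is~\cite{MRPD}, which applies that width to the cube. Each of its stages offers an orbit two options, to apply one fixed permutation or to skip it, and contributes $\frac12$ to the constant. The difficulty is then to find a short list of permutations whose subsequences solve all $Q$ states of an orbit. The list of length $61$ and the move sequences realizing it come from computer searches and are validated exhaustively by scripts. By allowing many options per stage, we never need such a list. We use no lemma of~\cite{DDELW} or~\cite{MRPD}.

Our comparisons refer to the version of~\cite{MRPD} with ratio $2.37$. The preprint is also listed under a title announcing the ratio $1.15+o(1)$. We have not seen that version and cannot compare its methods with ours, but Theorem~\ref{thm:opt} implies that ratio as well.

\section{Common Definitions}\label{sec:defs}

Throughout, $n$ is sufficiently large, of either parity, and $\lg=\log_2$. Center the cube at the origin, with unit cubies, and put $h=(n-1)/2$. Let $E$ be the set of the six unit vectors normal to the faces. A \defn{slice} consists of the cubies whose centers $v$ satisfy $v\cdot b=d$, for given $b\in E$ and $0\le d\le h$. A \defn{move} turns one slice by a multiple of $90^\circ$; this is the slice turn metric. Move sequences are read from left to right, and $A'$ is the inverse of~$A$.

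The values of $d$ that occur strictly between $0$ and $h$ are the \defn{offsets}. They form a set $I$ of size $m=\lfloor n/2\rfloor-1$. A move with $d=x\in I$ is an \defn{$x$-move}. All other moves, which turn an outer or a middle slice, are \defn{frame moves}. An \defn{$x$-sequence} is a sequence of $x$-moves and frame moves that vanishes when we delete its $x$-moves and then repeatedly cancel adjacent inverse moves. Concatenations and inverses of $x$-sequences are again $x$-sequences.

The \defn{type} of a sticker is the set of offsets among the absolute values of the coordinates of its cubie. One coordinate is $\pm h$, so a type has at most two elements.

\begin{lemma}[Locality]\label{lem:local}
Moves preserve types, and an $x$-sequence fixes every sticker whose type does not contain~$x$.
\end{lemma}
\begin{proof}
A move permutes the coordinates of each cubie up to sign. A sticker whose type omits $x$ is thus never touched by an $x$-move. It sees only the frame moves, which cancel.
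\end{proof}

A \defn{bar} is one of the $24$ ordered pairs $(a,b)$ of perpendicular vectors in~$E$. Given an offset $x$, it names the line of center cubies where the slice $v\cdot b=x$ crosses the face~$a$. Given a second offset $y\ne x$, the stickers of type $\{x,y\}$ sit on the $48$ cubies
\[
  h\,a+x\,b\pm y\,(a\times b),
\]
to which we give the \defn{labels} $(a,b,\pm)$. Rotations preserve cross products, so a move that turns such a cubie by a rotation $\rho$ acts as
\begin{equation}\label{eq:action}
  (a,b,\pm)\longmapsto(\rho a,\rho b,\pm).
\end{equation}
In particular, the sign never changes. The $24$ positions of sign $+$ form the \defn{orbit} $(x,y)$, in \defn{row} $x$ and \defn{column}~$y$. Those of sign $-$ form its \defn{mirror}, which is the orbit $(y,x)$. Each of the $m(m-1)$ orbits has four positions on each face and holds four stickers of each color.

\section{A Five-Stage Algorithm \& Its Analysis}\label{sec:alg}

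We first solve the orbits, which determine the leading term, and then treat the other $O(n)$ stickers.

\subsection{Permuting bars with setup moves}

\begin{lemma}[Realizing all bar permutations]\label{lem:bars}
For every permutation $\pi$ of the bars and every offset $x$, there is an $x$-sequence $S_x(\pi)$ of length $O(1)$ that acts on every type $\{x,y\}$, $y\ne x$, by $(p,\pm)\mapsto(\pi(p),\pm)$.
\end{lemma}
\begin{proof}
By~\eqref{eq:action}, a quarter turn $f_a$ of the face $a$ cycles the four bars with first entry $a$, and a quarter turn $s_b$ of the slice $v\cdot b=x$ cycles the four bars with second entry~$b$. These actions do not depend on $x$, $y$, or the sign. Let $G$ be the group of bar permutations generated by the $x$-sequences $s_b$ and $f_a'\,s_b'\,f_a\,s_b$.

Fix a bar $p=(a,b)$. The cycles $f_a$ and $s_b$ share only $p$, so $f_a'\,s_b'\,f_a\,s_b$ is a 3-cycle on $f_a(p)$, $p$, and $s_b(p)$. Together with the 4-cycle $s_b$, it generates a transitive group on five bars. This group has order divisible by $3\cdot4\cdot5$ and contains an odd permutation, so it is the full symmetric group on those bars. Hence $G$ contains the transpositions $(p\ \,f_a(p))$ and $(p\ \,s_b(p))$.

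As $p$ varies, these transpositions connect any two bars with the same first entry or the same second entry. They therefore connect all bars: go from $(a,b)$ to $(\tilde a,\tilde b)$ through $(a,c)$ and $(\tilde a,c)$, with $c$ perpendicular to $a$ and~$\tilde a$. So $G$ contains all $24!$ permutations. Fix one word for each, independently of $n$ and~$x$.
\end{proof}

\subsection{Turning each column once}

A \defn{pattern} is a permutation of the $48$ labels that consists of four transpositions on eight distinct bars, two exchanging labels of sign $+$ and two exchanging labels of sign~$-$.

Fix $e\in E$, and let $H_y$ be the half turn of the slice $v\cdot e=y$. On type $\{x,y\}$, it moves the label $(a,b,\pm)$ exactly when $\pm(a\times b)=e$, and sends it to $(-a,-b,\pm)$. Four bars have $a\times b=e$ and four others have $a\times b=-e$. Thus $H_y$ acts as a pattern $\eta$, the same for all $x\neq y$. For $Y\subseteq I$, let $H_Y$ be the sequence of all $H_y$ with $y\in Y$. These slices are parallel, so performing $H_Y$ twice has no effect.

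\begin{lemma}[One pass]\label{lem:pass}
Let $X,Y\subseteq I$ be disjoint, and assign a pattern $\tau_{xy}$ to each $(x,y)\in X\times Y$. Suppose that the columns $y\in Y$ have at most $K$ distinct vectors $(\tau_{xy})_{x\in X}$. Then some sequence of $|Y|+O(K|X|)$ moves applies $\tau_{xy}$ to type $\{x,y\}$ for every $(x,y)\in X\times Y$, and acts like $H_Y$ on all other types.
\end{lemma}
\begin{proof}
Group the columns by their vectors. Consider one group $Z$, with vector $(\tau_x)_{x\in X}$. For each $x\in X$, choose a bar permutation $\pi_x$ that carries the four pairs of bars swapped by $\tau_x$ to the four pairs swapped by $\eta$, respecting their signs. Let $S$ be the concatenation of the sequences $S_x(\pi_x)$, and perform
\[
  S\;H_Z\;S' .
\]
This takes $|Z|+O(|X|)$ moves. By Lemma~\ref{lem:local}, a type $\{x,y\}$ with $x\in X$ and $y\in Z$ sees only $S_x(\pi_x)\,H_y\,S_x(\pi_x)'$, which acts as~$\tau_x$. Every other type is disjoint from $X$ or from $Z$, so $S$ or $H_Z$ acts trivially on it. In either case $S\,H_Z\,S'$ acts on it like~$H_Z$. In particular, the types $\{x,y\}$ with $x\in X$ and $y\in Y\setminus Z$ are fixed. Doing this for each group proves the lemma.
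\end{proof}

We call this sequence a \defn{pass} over $X\times Y$. An even number of passes over $X\times Y$ fixes all stickers outside the orbits in $X\times Y$ and their mirrors.

\subsection{Solving the orbits face by face}

Number the faces $1,\dots,6$, and give each color the number of its face.

\begin{lemma}[Filling a face]\label{lem:face}
Let $T$ be a set of four positions of an orbit, all on faces $j,\dots,6$. There are two patterns whose product carries $T$ to face $j$, maps each earlier face to itself, and fixes the mirror orbit pointwise.
\end{lemma}
\begin{proof}
Pair the $k$ positions of $T$ outside face $j$ with the $k$ positions of face $j$ outside~$T$. This gives $k$ disjoint transpositions. If $k<4$, they leave at least two faces untouched, and on those faces we add $4-k$ further disjoint transpositions, each within one face. Call the four transpositions $\alpha_1,\dots,\alpha_4$. Choose transpositions $\beta_1,\beta_2$ of the mirror orbit on four other bars. The patterns $\alpha_1\alpha_2\beta_1\beta_2$ and $\alpha_3\alpha_4\beta_1\beta_2$ have product $\alpha_1\alpha_2\alpha_3\alpha_4$, as required.
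\end{proof}

\begin{lemma}[Five stages]\label{lem:five}
If each orbit holds four stickers of each color, then all orbits can be solved by a sequence of at most $(2C+o(1))\,n^2/\lg n$ moves that fixes every other sticker.
\end{lemma}
\begin{proof}
Stage $j=1,\dots,5$ solves face $j$ in every orbit, after which face $6$ is solved too. At the start of stage $j$ the earlier faces are solved, so the set $T$ of positions holding color $j$ in an orbit is one of $q_j=\binom{28-4j}{4}$ sets. For each of these sets, fix two patterns by Lemma~\ref{lem:face}.

Cut $I$ into $\lceil m/w\rceil$ \defn{strips} of at most $w$ rows each, where
\[
  w=\left\lfloor\frac{\lg n-2\lg\lg n}{\lg q_j}\right\rfloor .
\]
For each strip $X$, make two passes over $X\times(I\setminus X)$, giving each orbit the two patterns of its set~$T$. Each pass has at most $q_j^{\,w}\le n/\lg^2n$ distinct vectors. Then treat each of the fewer than $w^2$ orbits $(x,y)$ with $x,y\in X$ in the same way, by two passes over $\{x\}\times\{y\}$. This solves face $j$ in all rows of $X$, keeps the earlier faces solved, and changes nothing outside these rows' orbits.

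By Lemma~\ref{lem:pass}, a strip costs at most $2m+O(wn/\lg^2n)+O(w^2)=(1+o(1))\,n$ moves. Stage $j$ therefore costs at most
\[
  \left\lceil\frac mw\right\rceil(1+o(1))\,n=\left(\frac{\lg q_j}{2}+o(1)\right)\frac{n^2}{\lg n}
\]
moves. By~\eqref{eq:product}, the five constants add up to $\frac12\lg Q=2C$.
\end{proof}

\subsection{Solving the remaining pieces}

The stickers outside the orbits have type $\emptyset$ or $\{x\}$. They include the corners, the edges, and the centers on the diagonals and middle lines. It is known that such pieces cost only a lower-order number of moves~\cite{DDELW,MRPD}. The following argument handles them all at once.

\begin{lemma}[Small types]\label{lem:rest}
From any reachable configuration, $O(n)$ moves solve all stickers outside the orbits. These moves can be found in $O(n)$ time.
\end{lemma}
\begin{proof}
For each offset $x$, the stickers of types $\emptyset$ and $\{x\}$ form a \defn{small cube} of side $4$ (for even $n$) or $5$ (for odd $n$). Its moves are the frame moves and the $x$-moves, and no other move affects it.

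Take any solution $R$ of the whole cube. Let $A$ be its subsequence of frame moves, and $R_x$ its subsequence of frame moves and $x$-moves. Then $R_x$ solves the small cube of $x$, and $A'R_x$ is an $x$-sequence. So there is a sequence $A$ of frame moves after which, for every $x$, some $x$-sequence solves the small cube of~$x$. By Lemma~\ref{lem:local}, that $x$-sequence does not disturb the other small cubes.

Only the effects of these sequences on a small cube matter, and there are $O(1)$ possible effects. Store one frame sequence for each effect that frame sequences can have, and likewise for $x$-sequences. The two lists depend only on the parity of~$n$. Try each stored $A$ until every $x$ has a stored $x$-sequence that finishes its small cube. This takes $O(n)$ time and gives $O(n)$ moves.
\end{proof}

\subsection{Running time and space}\label{sec:time}

We work on a word RAM, update the stored cube in place, and stream the moves to the output.

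\begin{proof}[Proof of Theorem~\ref{thm:simple}]
Apply Lemma~\ref{lem:rest} and then Lemma~\ref{lem:five}. This solves the cube within the stated number of moves.

We update the stored cube by the net effects of sequences. In Lemma~\ref{lem:rest}, applying $A$ takes $O(n^2)$ time, and each $x$-sequence need only be applied to the $O(n)$ stickers whose type contains~$x$. In a pass over $X\times Y$, we group the columns by radix sort, output the moves, and apply the patterns directly, all in $O(|X||Y|)$ time and space. The effects on other types cancel in the next pass and need not be computed. Each orbit is assigned ten patterns, so the total time is $O(n^2)=O(N)$. Since $|X|=O(\lg n)$, the extra space is $O(n\lg n)=O(\sqrt N\lg N)$.
\end{proof}

\section{Lowering the Leading Constant to $C$}\label{sec:opt}

The factor $2$ above arises because both passes over a strip group the columns by the same information. We now let each pass act on new information, placing one sticker at a time.

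\subsection{Choosing among stickers of equal color}

When $r$ of $M$ positions hold the wanted color, we want to pay for only $M/r$ options per row. This calls for a hitting set for combinatorial rectangles (cf.~\cite{LLSZ}). The classical greedy covering argument~\cite{Johnson,Stein,Lovasz} provides one.

\begin{lemma}[Hitting all boxes]\label{lem:hit}
Fix integers $1\le r<M$. Call a product of $\ell$ subsets of $\{1,\dots,M\}$, each of size $r$, a \defn{box}. In $2^{O(\ell)}$ time one can tabulate a point in each box so that at most $B=\lceil M\ell\,(M/r)^\ell\rceil$ distinct points are used.
\end{lemma}
\begin{proof}
Each box contains a fraction $\delta=(r/M)^\ell$ of all points. By averaging, some point lies in at least a fraction $\delta$ of the boxes that have no point yet. Find it by enumeration, assign it to those boxes, and repeat. After $B$ steps, at most $2^{M\ell}\exp(-\delta B)<1$ boxes remain.
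\end{proof}

\subsection{Placing one sticker per stage}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:opt}]
Apply Lemma~\ref{lem:rest}. Cut $I$ into $\lceil m/W\rceil$ strips of at most $W=\lceil\lg^2n\rceil$ rows. Solve the $O(nW)$ orbits whose row and column lie in the same strip one at a time, in $O(1)$ moves each, as in Lemma~\ref{lem:five}. For a strip $X$, let $Y$ be the union of the later strips. A \defn{cell} is an orbit $(x,y)\in X\times Y$ together with its mirror. Every remaining orbit lies in exactly one cell, and there are at most $m^2/2\le n^2/8$ cells.

\emph{A stage in one cell.}
Order the $48$ labels face by face. There is one stage for each of the first $40$ labels $t$. It makes $t$ correct in every cell, given that all earlier labels are correct. The \defn{candidates} are the labels $p\ge t$ with the sign of~$t$. Suppose there are $M$ candidates, $r$ of them on the face of~$t$. Each orbit has four stickers of each color, so exactly $r$ candidates hold the color wanted at~$t$.

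For each candidate $p$, fix a pattern $\tau_p$ as follows. Start with the transposition $(p\ t)$, or with nothing if $p=t$. Complete it to a pattern by transpositions that each stay within one face, using distinct faces that contain neither $p$ nor~$t$. At least four such faces exist, and each comes entirely before $t$ or entirely after it. Hence $\tau_p$ carries $p$ to $t$ and keeps all earlier labels correct. We call $\tau_t$ the \defn{idle} pattern.

\emph{A stage in one strip.}
Apply Lemma~\ref{lem:hit} with $\ell=\lceil\sqrt{\lg n}\,\rceil$. Since $\lg B=\ell\lg(M/r)+O(\lg\ell)$, we may set
\[
  g=\left\lfloor\frac{\lg n-3\lg\lg n}{\lg B}\right\rfloor,
  \qquad
  w=g\ell=(1+o(1))\,\frac{\lg n}{\lg(M/r)} .
\]
Cut $X$ into an even number $k\le|X|/w+2$ of \defn{bands} of at most $w$ rows, one of them possibly empty. Make one pass over $X\times Y$ for each band, giving the idle pattern to all rows outside that band.

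Cut the band itself into at most $g$ blocks of at most $\ell$ rows. In one column of one block, the sets of candidates that currently hold the wanted color define a box (pad a short block arbitrarily). Look up its point $(p_x)$, and give row $x$ the pattern~$\tau_{p_x}$. This makes $t$ correct throughout the band, and later idle patterns keep it correct. As $k$ is even, the $k$ passes change nothing outside the cells of this strip.

\emph{Move count.}
A pass has at most $B^g\le n/\lg^3n$ distinct vectors, so it costs $|Y|+O(n/\lg n)$ moves. Summed over all strips, the stage costs at most
\[
  \sum_X\left(\frac{|X|}{w}+2\right)\left(|Y|+O\!\left(\frac n{\lg n}\right)\right)
  \le\frac{n^2}{8w}+O\!\left(\frac{n^2}{\lg^2n}\right)
  =\left(\frac{\lg(M/r)}{8}+o(1)\right)\frac{n^2}{\lg n}.
\]
For each sign, $M$ runs through $24,23,\dots,5$ while $r$ runs five times through $4,3,2,1$. The product of all $40$ ratios $M/r$ is therefore $Q^2$, and the constants add up to $\frac18\lg Q^2=C$.

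\emph{Time and space.}
The tables take $2^{O(\ell)}=n^{o(1)}$ time and space. In a pass we store and sort only the entries of the current band, which has $O(\lg n)$ rows. The idle pattern is an involution, so in each stage we apply it to a stored cell at most once before the pass of its band and at most once afterward. Thus each cell takes $O(1)$ time per stage, apart from writing the output, and the bounds of Section~\ref{sec:time} still hold.
\end{proof}

\subsection{Matching the lower bound}

To finish the proof of Theorem~\ref{thm:opt}, we recall the counting argument of~\cite{DDELW}, with the constant computed in~\cite{MRPD}. By Lemma~\ref{lem:five}, all $Q^{m(m-1)}=2^{(C+o(1))n^2}$ colorings of the orbits are reachable. There are $9n$ moves, so at most $(9n+1)^L$ configurations can be solved in at most $L$ moves. Accepting all $24$ orientations of the solved cube changes this only by a constant factor. Hence, for every fixed $\varepsilon>0$, almost all reachable configurations need more than $(C-\varepsilon)\,n^2/\lg n$ moves. \qed

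\section{Conclusion and Future Work}

Because setup moves in the rows cost so little, a stage can choose among all placements of a color. Five such stages replace the computer-found networks of~\cite{MRPD}, and a finer schedule attains the counting bound. Two questions remain. What is the second-order term of God's number? And can short explicit setups make this method competitive at the sizes that existing solvers handle?

\end{document}
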